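\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\w}{{\bf w}}
\newcommand{\z}{{\bf z}}
\newcommand{\vv}{{\bf v}}
\newcommand{\n}{{\bf n}}
\newcommand{\0}{{\bf 0}}
\newcommand{\p}{{\bf p}}
\newcommand{\q}{{\bf q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp parameter thresholds for the quasiregular tangent family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T:\R^3\to\R^3\cup\{\infty\}$ be the quasiregular tangent mapping of Fletcher and Nicks. We prove that the Julia set of $\lambda T$, where $\lambda>0$, is totally disconnected if and only if $\lambda\le\pi/4$. In this range it is locally a Cantor set and its complement is the basin of the origin, which answers two questions of Fletcher and Nicks. We also prove that the Julia set is the whole $(x,y)$-plane if $\lambda\ge\sqrt2$, and is nowhere dense in this plane otherwise.
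\end{abstract}

\section{Introduction}

Devaney and Keen showed that the Julia set of $\tau_\lambda(z)=\lambda\tan z$ changes its form exactly once as $\lambda$ runs through the positive reals.

\begin{thmA}[\cite{DK}]
For $\lambda\ge1$ the Julia set of $\tau_\lambda$ is $\R$. For $0<\lambda<1$ it is a subset of $\R$ that is locally a Cantor set, and every other point is attracted to $0$.
\end{thmA}

Quasiregular mappings take the place of meromorphic functions in higher dimensions. From their general theory we need only that they are open when non-constant \cite{R}. Fletcher and Nicks \cite{FN} constructed the following quasiregular version of the tangent. On $[-\pi/4,\pi/4]^2\times\R$, with $M=M(x,y)=\max\{|x|,|y|\}$, put
\[ T(x,y,z)=\left(\frac{x\operatorname{Re}\tan(M+iz)}{\sqrt{x^2+y^2}},\ \frac{y\operatorname{Re}\tan(M+iz)}{\sqrt{x^2+y^2}},\ \operatorname{Im}\tan(M+iz)\right). \]
Extend $T$ to $\R^3$ so that each reflection in a face of the beam corresponds to inversion in the unit sphere. The $(x,y)$-plane, which we call $\R^2$, is completely invariant under $T_\lambda=\lambda T$, and $T_\lambda$ acts as $\tau_\lambda$ on the $(x,z)$-plane.

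Write $I(T_\lambda)$ for the set of points whose orbits tend to $\infty$ without reaching it, and $O^-(\infty)$ for the set of \emph{prepoles}, whose orbits do reach it. The basin $\A(\0)$ consists of the points whose orbits tend to $\0$. The Julia set in the sense of Warren \cite{Wa} is $J_\lambda\cup\{\infty\}$, where $J_\lambda$ is the closure of $O^-(\infty)$ in $\R^3$.

\begin{thmB}[{\cite[Theorems 2.1, 2.2 and 2.4]{FN}}]
The set $J_\lambda$ equals $\overline{I(T_\lambda)}$, lies in $\R^2$ and has no isolated points. It is connected exactly when $\lambda\ge1$. For $\lambda\le1$ all points off $\R^2$ belong to $\A(\0)$, and this basin is open if $\lambda<1$. For $\lambda>1$ these points are attracted to two fixed points off $\R^2$.
\end{thmB}

Theorem 2.3 of \cite{FN} states further that $J_\lambda=\R^2$ for $\lambda>\sqrt2$, and it is shown there that $J_\lambda\ne\R^2$ for $\lambda<\sqrt2$. Fletcher and Nicks asked whether $J_\lambda$ is ever locally a Cantor set, and whether $J_\lambda$ and $\A(\0)$ ever partition $\R^3$. They found a curve of fixed points for $\pi/4<\lambda<\sqrt2$, and deduced that at least one of the two properties fails in that range. We know of no later progress on these questions. Our purpose is to find the exact range of $\lambda$ in which each half of Theorem~A carries over to $T_\lambda$.

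\section{Statement of results}

Both questions have a positive answer.

\begin{theorem}\label{thm:cantor}
If $0<\lambda\le\pi/4$, then $J_\lambda\cup\{\infty\}$ is a Cantor set and $J_\lambda=\R^3\setminus\A(\0)$. If $\lambda>\pi/4$, then $J_\lambda$ contains an arc. In particular, $J_\lambda$ is totally disconnected if and only if $\lambda\le\pi/4$.
\end{theorem}

The next theorem covers the endpoint $\lambda=\sqrt2$, and shows that $J_\lambda$ loses all of its interior in $\R^2$ as soon as $\lambda<\sqrt2$.

\begin{theorem}\label{thm:plane}
If $\lambda\ge\sqrt2$, then $J_\lambda=\R^2$. If $0<\lambda<\sqrt2$, then $\A(\0)$ contains a dense open subset of $\R^2$, and $J_\lambda$ is nowhere dense in $\R^2$.
\end{theorem}

The argument given in \cite{FN} for $\lambda>\sqrt2$ has a gap, described at the end of Section~\ref{sect:fold}, and our proof is independent of it. Combined with Theorem~B, the two theorems divide the family into four ranges.
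\begin{center}
\begin{tabular}{l|l}
$0<\lambda\le\pi/4$ & $J_\lambda$ is locally a Cantor set\\
$\pi/4<\lambda<1$ & $J_\lambda$ is disconnected and nowhere dense in $\R^2$, but contains arcs\\
$1\le\lambda<\sqrt2$ & $J_\lambda$ is connected and nowhere dense in $\R^2$\\
$\lambda\ge\sqrt2$ & $J_\lambda=\R^2$
\end{tabular}
\end{center}

For $\pi/4<\lambda<1$, the arc that we find lies in the curve of fixed points. Its existence needs proof, because that curve need not be contained in $J_\lambda$.

\begin{theorem}\label{thm:fail}
If $4/5\le\lambda\le1$, then $T_\lambda$ has a fixed point in $\R^2$ outside $J_\lambda\cup\A(\0)$. Hence $J_\lambda\cup\A(\0)\ne\R^3$ for every $\lambda\ge4/5$.
\end{theorem}

We do not decide whether $J_\lambda\cup\A(\0)=\R^3$ when $\pi/4<\lambda<4/5$, nor whether $J_\lambda$ has zero area for all $\lambda<\sqrt2$.

Section~\ref{sect:fold} reduces the planar dynamics to a map of a triangle. The two parts of Theorem~\ref{thm:cantor} are proved in Sections~\ref{sect:cantor} and~\ref{sect:arc}. The second part uses a greedy expansion, under a non-resonance condition of the kind familiar from sums of Cantor sets \cite{PS}. For Theorem~\ref{thm:plane} we treat the diagonal in Section~\ref{sect:diag}, and then use expansion of area in Section~\ref{sect:area}. Invariant planes and growth of volume were combined in a similar way by Tsantaris \cite{Ts} for Zorich maps. Theorem~\ref{thm:fail} is proved in Section~\ref{sect:fail}.

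\section{The mapping $T_\lambda$ on the $(x,y)$-plane}\label{sect:fold}

From now on $F$ is the restriction of $T_\lambda$ to $\R^2$, and we write $J=J_\lambda$ and $\A=\A(\0)\cap\R^2$. Topological terms refer to $\R^2$. The map $F$ is open, because $T$ is open and the plane is completely invariant.

\subsection{Folding}

Let $\Delta$ be the closed triangle whose vertices are $\0$, $(\pi/4,\pi/4)$ and the pole $\p_*=(\pi/2,0)$. We call its sides the base, the left side and the right side. Reflection in the right side is
\[ \sigma(x,y)=(\pi/2-y,\pi/2-x). \]
The reflections in the three sides generate a group $\Gamma$, which contains the translations by $\pi\Z^2$. The images of $\Delta$ under $\Gamma$ tile the plane, and the $\Gamma$-orbit of a point $\w$ meets $\Delta$ in exactly one point $\widehat\w$. The norm of $\widehat\w$ is the distance from $\w$ to $\Gamma\0$. Thus, on the sector $\Sigma=\{(u,v):0\le v\le u\}$, we have $\|\widehat\w\|\le\|\w\|$, with equality only for $\w\in\Delta$.

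By construction, $F$ commutes with the eight symmetries of $[-\pi/4,\pi/4]^2$, and satisfies $F(\pi/2-x,\pi/2-y)=F(x,y)$. It follows that $J$ and $\A$ are $\Gamma$-invariant, and that $\w\mapsto\widehat\w$ semiconjugates $F$ to
\[ f:\Delta\setminus\{\p_*\}\to\Delta,\qquad f(\w)=\widehat{F(\w)}. \]
A point whose $f$-orbit tends to $\0$ belongs to $\A$. On $\Delta\setminus\{\0,\p_*\}$ the definition of $T$ reads
\begin{equation}\label{F}
F(x,y)=\lambda\tan x\,\frac{(m,y)}{\sqrt{m^2+y^2}},\qquad m=\min\{x,\pi/2-x\}.
\end{equation}
So $F$ maps $\Delta\setminus\{\p_*\}$ homeomorphically onto $\Sigma$. With $r=\sqrt{u^2+v^2}$ and $s=v/u$, the inverse is
\begin{equation}\label{S}
S(u,v)=(x,ms),\qquad x=\arctan(r/\lambda).
\end{equation}

Part (a) of the following lemma is essentially \cite[Lemma 6.2]{FN}.

\begin{lemma}\label{lem:petal}
Let $\w=(x,y)\in\Delta\setminus\{\p_*\}$ and $F(\w)=(u,v)$.
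\begin{enumerate}
\item[(a)] If $x\le\pi/4$ and $\|F(\w)\|<\|\w\|$, then $\w\in\A$.
\item[(b)] Suppose that $\w\notin\A$. If $x\le\pi/4$ then $u\ge x$, and if $x>\pi/4$ then $u>\pi/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\le\pi/4$ the map $F$ preserves rays from $\0$, and on each ray the ratio $u/x=\|F(\w)\|/\|\w\|$ is a constant multiple of the increasing function $(\tan x)/x$. This gives (a) and the first claim of (b). If $x>\pi/4$ and $u\le\pi/4$, then $(u,v)\in\Delta$ and $\|F(u,v)\|\le\lambda<\|(u,v)\|$. Hence $\w\in\A$ by (a).
\end{proof}

\subsection{The derivative}

Use the orthonormal polar frame at $(u,v)$ and the standard frame at $S(u,v)$. By \eqref{S},
\begin{equation}\label{DS}
DS=\begin{pmatrix}a&0\\ \pm sa&b\end{pmatrix},\qquad a=\frac{\lambda}{\lambda^2+r^2}=\frac{\sin x\cos x}{r},\qquad b=\frac{mr}{u^2},
\end{equation}
where the sign is that of $\lambda-r$. The Jacobian of $F$ at $(x,y)$ is therefore
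\begin{equation}\label{Jac}
\frac1{ab}=\frac{u^2}{m\sin m\cos m}.
\end{equation}

\begin{remark}
The proof of \cite[Theorem 2.3]{FN} relies on \cite[Lemma 5.1]{FN}, where the least singular value of $DF$ is bounded below by $\lambda/\sqrt2$ through a calculation of eigenvalues. However, as $(x,y)\to\0$ with $y/x\uparrow1$, the derivative tends to $\lambda2^{-3/2}\left(\begin{smallmatrix}3&-1\\1&1\end{smallmatrix}\right)$, whose least singular value is $\lambda(\sqrt5-1)/\sqrt8<0.44\lambda$. Theorem~B is unaffected. It needs expansion only near the poles, and \eqref{DS} gives $\|DS\|=O(r^{-2})$.
\end{remark}

\section{The Cantor set}\label{sect:cantor}

In this section $0<\lambda\le\lambda_0:=\pi/4$. We shall confine $\R^2\setminus\A$ to a set on which inverse branches do not increase length. Define
\[ D=\{\w=(x,y)\in\Delta\setminus\{\0\}:\|\w\|\le\lambda_0\tan x\}, \]
with $\p_*$ included. On $D$ we have $x\ge\pi/4$. We also have $y\le0.62$, since a point of $\Delta$ with $y>0.62$ has $x<0.951$, and then $\lambda_0(\tan x)/x<1.16<1.19<\|\w\|/x$. Every point $(u,v)\in\Gamma D\cap\Sigma$ is therefore of one of three types:
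\begin{enumerate}
\item[(i)] it lies in $D$;
\item[(ii)] it lies in $\sigma D$, so that $u>0.95$ and $v\le\pi/4$;
\item[(iii)] $u\ge\pi/2$.
\end{enumerate}
In all cases $r\ge\lambda_0$, so $m=\pi/2-x=\arctan(\lambda/r)$ in \eqref{S}. For types (ii) and (iii) we have $u+v\ge\pi/2$, and hence $r\ge\sqrt2\lambda_0$.

\begin{lemma}\label{lem:D}
We have $S(\Gamma D\cap\Sigma)\subseteq D$ and $\R^2\setminus\A\subseteq\Gamma D$.
\end{lemma}

\begin{proof}
Let $\w=(u,v)\in\Gamma D\cap\Sigma$. Then
\[ \|S(\w)\|/x=\sqrt{1+(ms/x)^2}\le r/u. \]
If $x\le u$, this gives $\|S(\w)\|\le r\le\lambda_0\tan x$. Suppose that $x>u$, which excludes type (iii). For type (i), we have $r/u\le\lambda_0(\tan u)/u\le\lambda_0(\tan x)/x$. For type (ii), we have $m/x<0.66$ and $s<0.83$, so $\|S(\w)\|/x<1.15<\lambda_0(\tan x)/x$. This proves the first inclusion.

It follows that $\Delta\setminus D$ is forward invariant under $f$. Let $\w_n=(x_n,y_n)$ be an $f$-orbit in this set, and suppose that it does not tend to $\0$. Then
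\[ \|\w_{n+1}\|\le\|F(\w_n)\|=\lambda\tan x_n\le\lambda_0\tan x_n<\|\w_n\|, \]
and all these quantities have a common positive limit. So $\w_n$ converges to a fixed point $\w=(x,y)$ of $f$ with $\|F(\w)\|=\|\w\|=\lambda_0\tan x$. Hence $\w\in D$ and $F(\w)=\w$.

By \eqref{F}, the map $F$ multiplies the slope $y/x$ by $x/m\ge1$. Thus $y=0$ or $x=\pi/4$, and either way $\w=(\pi/4,0)$. Near this point $f=F$, so the slopes $y_n/x_n$ are eventually non-decreasing, and they tend to $0$. For large $n$ we conclude that $y_n=0$ and $x_n\ge\pi/4$. This puts $\w_n$ in $D$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:contr}
On $\Gamma D\cap\Sigma$ we have $\|DS\|\le1$, and $\|DS\|$ is bounded away from $1$ outside any neighbourhood of $(\pi/4,0)$.
\end{lemma}

\begin{proof}
The matrix \eqref{DS} has norm less than $1$ exactly when $a<1$ and
\begin{equation}\label{crit}
a^2s^2<(1-a^2)(1-b^2).
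\end{equation}
Both $a$ and $b$ increase with $\lambda$ while $\lambda\le r$, so we may take $\lambda=\lambda_0$.

Suppose first that $u\ge0.95$ and $r\ge\sqrt2\lambda_0$. Then $a^2\le(4/(3\pi))^2<0.181$ and $b^2\le\lambda_0^2/u^4<0.76$, and \eqref{crit} holds with a uniform margin. This covers types (ii) and (iii). On $D$ we have $x\le u$, so it also covers the points of $D$ with $x\ge\arctan\sqrt2=0.955\ldots$.

Now take a point of $D$ with $\pi/4<x<\arctan\sqrt2$, and put $\kappa=r/x=\lambda_0(\tan x)/x>1$. Since $u\ge x$,
\[ s^2\le\kappa^2-1,\qquad b\le m\kappa/x,\qquad a\kappa=(\sin x\cos x)/x\le2/\pi. \]
As a function of $x$, the quantity $m\kappa^2/x$ equals $1$ at $\pi/4$ and has logarithmic derivative
\[ \frac4{\sin2x}-\frac1m-\frac3x<3\sqrt2-\frac4\pi-3<0. \]
Thus $b<1/\kappa$. Moreover $a^2(1+\kappa^2)\le8/\pi^2<1$, so
\[ (1-a^2)(1-b^2)>a^2\kappa^2(1-\kappa^{-2})\ge a^2s^2. \]
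The only remaining point is $(\pi/4,0)$, and the lemma follows by continuity and compactness.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cantor} for $\lambda\le\pi/4$}

For a pole $\p$, let $W(\p)=\p+\{(X,Y):|X|+|Y|<\pi/2\}$. By \cite[Lemma 5.2]{FN}, the map $F$ is injective on each $W(\q)$, and its inverse branch $S_\q$ is defined on every $W(\p)$. The set $\Gamma D$ is the union of the compact sets $D(\p)=\Gamma D\cap W(\p)$. Piecewise, $S_\q$ is $S$ composed on both sides with elements of $\Gamma$. Hence $S_\q(D(\p))\subseteq D(\q)$, and Lemma~\ref{lem:contr} applies to $S_\q$ on $D(\p)$, with at most one exceptional point.

With the increasing function $h(x)=(\lambda_0^2\tan^2x-x^2)^{1/2}$, we have
\[ D(\p)=\p+\{(X,Y):M(X,Y)\le\pi/4,\ \min\{|X|,|Y|\}\le h(\pi/2-M(X,Y))\}. \]
Decreasing $|X|$ or $|Y|$ keeps a point in this set. The path metric $d$ of $D(\p)$ is therefore at most $\sqrt2$ times the Euclidean metric.

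The branches $S_\q$ do not increase $d$. If $\|\w-\w'\|\ge\delta$, then any path from $\w$ to $\w'$ has length at least $\delta/4$ outside the $\delta/4$-disc about the exceptional point. So $S_\q$ decreases $d(\w,\w')$ by at least some $c(\delta)>0$. This can happen only a bounded number of times along a composition of branches, and so
\begin{equation}\label{shrink}
\operatorname{diam}\,S_{\p_0}\circ\dots\circ S_{\p_{n-1}}(D(\p_n))\to0\quad\mbox{as }n\to\infty,
\end{equation}
for every sequence of poles $(\p_n)$.

If $\w\in\R^2\setminus\A$ is not a prepole, then $F^n(\w)\in D(\p_n)$ for some poles $\p_n$, by Lemma~\ref{lem:D}. Each set in \eqref{shrink} contains both $\w$ and a prepole, so $\w\in J$. Since $\A(\0)$ is open, contains no prepoles and contains $\R^3\setminus\R^2$, we obtain $J=\R^3\setminus\A(\0)$.

Let $C\subseteq J\cup\{\infty\}$ be connected. It misses the lines $x\pm y\in\pi\Z$, which bound the squares $W(\p)$. So either $C=\{\infty\}$, or $C\subseteq D(\p_0)$ and $C=S_{\p_0}(F(C))$ for some $\p_0$. We repeat this with $F(C)$. Either some image of $C$ is $\{\infty\}$, or $C$ lies in all the sets \eqref{shrink} for some sequence of poles. In both cases $C$ is a point. The compact set $J\cup\{\infty\}$ has no isolated points, and so it is a Cantor set. \qed

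\section{Arcs in the Julia set}\label{sect:arc}

For $\lambda\ge1$, Theorem~A shows that $J$ contains the $x$-axis, because prepoles are dense in the Julia set of $\tau_\lambda$. The next result therefore completes the proof of Theorem~\ref{thm:cantor}.

\begin{proposition}\label{prop:arc}
If $\pi/4<\lambda<1$, then $J$ contains an arc of fixed points.
\end{proposition}

We consider backward orbits that repeatedly approach the curve of fixed points and then leave it. Stopping the $i$th approach after $n$ steps moves the final point along the curve by roughly a constant times $\rho^ik^n$, for certain $\rho,k\in(0,1)$. We show that sums of these displacements fill an interval.

\subsection{Return maps}

Extend $S$ to $|v|\le u$ by symmetry, so that it still maps points of $J$ into $J$. In the coordinates $(u,s)$,
\[ S(u,s)=(x,sm/x),\qquad x=g_s(u):=\arctan\big(u\sqrt{1+s^2}/\lambda\big). \]
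For small $s$, the map $g_s$ has a fixed point $u_*(s)\in(0,\pi/4)$ that attracts $(0,\infty)$. The function $u_*$ is even, and strictly increasing for $s>0$. The multiplier $k(s)=\sin(2u_*(s))/(2u_*(s))$ thus lies in $(0,1)$ and is strictly decreasing for $s>0$.

Near $(u_*(0),0)$ we have $m=x$. Let $\zeta(u,s)$ be the Koenigs coordinate of $g_s$, normalized to have derivative $1$ at $u_*(s)$. It is analytic in both variables \cite[\S8]{Mi}. On a small box $\Omega=\{|\zeta|\le\delta,|s|\le\delta\}$ we use the coordinates $(\zeta,s)$, in which
\[ S(\zeta,s)=(k(s)\zeta,s). \]
The iterates $S^n$ converge exponentially fast in $C^1(\Omega)$ to $S^\infty(\zeta,s):=(0,s)$. Say that a map $\Omega\to\Omega$ \emph{preserves $J$} if it maps $J\cap\Omega$ into $J$. As $J$ is closed, $S^\infty$ preserves $J$. The centre of $\Omega$ is $\lim S^n(\p_*)$, and so belongs to $J$.

\begin{lemma}\label{lem:R}
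If $\delta$ is small, then there is an analytic map $R=(R_1,R_2):\Omega\to\operatorname{int}\Omega$ that preserves $J$ and satisfies
\[ R_1>0,\qquad R_2>0,\qquad \partial_\zeta R_2<0<\partial_sR_2<1. \]
\end{lemma}

\begin{proof}
Choose $N$ with $S^N(\p_*)\in\operatorname{int}\Omega$, and note that $\zeta>0$ at this point. In Cartesian coordinates, put $R(\w)=S^{N+1}(U,V)$, where $(U,V)=\w+(2\pi j,\pi j)$ and $j$ is a large integer. Since $S(U,V)\to\p_*$ as $j\to\infty$, the map $R$ sends $\Omega$ into its interior, preserves $J$ and has $R_1,R_2>0$.

With $r=\|(U,V)\|$, the $(u,s)$-coordinates of $S(U,V)$ are
\[ u_1=\pi/2-\arctan(\lambda/r),\qquad s_1=\frac{V\arctan(\lambda/r)}{Uu_1}. \]
Both $\pi/2-u_1$ and $s_1$ are comparable to $1/j$. For $0\le i\le N$, the norm of $S^{i+1}(U,V)$ is $g_0^i(u_1)+O(j^{-2})$, which tends to $g_0^i(\pi/2)$ strictly from below. For large $j$ these points therefore avoid the circle of radius $\lambda$, so $R$ is analytic.

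The Cartesian gradients satisfy $\nabla u_1=O(j^{-2})$ and
\[ \nabla s_1=\frac{2\lambda}\pi\nabla\frac V{Ur}+O(j^{-3})=cj^{-2}(-9,8)+O(j^{-3}),\qquad c>0. \]
Now $R_2=s_1P$, where $P$ is a product of $N$ factors of the form $m/x$. Here $P$ tends to a positive constant and $\nabla P=O(j^{-2})$. Hence $j^2\nabla R_2$ tends uniformly to a positive multiple of $(-9,8)$. At the centre of $\Omega$, the vectors $\partial_\zeta$ and $\partial_s$ are positive multiples of $(1,0)$ and $(0,1)$. The lemma follows on taking first $\delta$ small and then $j$ large.
\end{proof}

\begin{lemma}\label{lem:H}
There is $c\in(0,1/2)$ with the following property. For every $L\in\N$ there are an analytic map $H=(H_1,H_2):\Omega\to\Omega$ preserving $J$, and a point $\z_*=(0,s_*)\in J\cap\operatorname{int}\Omega$, such that:
\begin{enumerate}
\item[(a)] $H_2(\z_*)=s_*$ and $H_1(\z_*)\,\partial_\zeta H_2(\z_*)\ne0$;
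\item[(b)] $\rho:=\partial_sH_2(\z_*)$ and $k:=k(s_*)$ lie in $[c,1-c]$;
\item[(c)] $\log\rho/\log k$ is not a rational number with denominator at most $L^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h(s)=R_2(0,s)$ and $h_n(s)=R_2(S^nR(0,s))$. Then $h_n\to h\circ h$ in $C^1$. For large $n$, the maps $h\circ h_n$ and $h_n\circ h$ are thus increasing contractions of $[-\delta,\delta]$. Their fixed points $t_n$ and $t_n'$ are positive and satisfy $t_n'=h_n(t_n)$ and $t_n=h(t_n')$. Both converge to the fixed point $t$ of $h$, and they have the same multiplier $\rho_n\to h'(t)^3\in(0,1)$. Iterating from the centre of $\Omega$ shows that $(0,t_n)$ and $(0,t_n')$ lie in $J$.

We have $t_n\ne t_n'$, since otherwise $h(t_n)=t_n$ and
\[ t_n=h_n(t_n)=R_2\big(k(t_n)^nR_1(0,t_n),t_n\big)<R_2(0,t_n)=t_n. \]
So $\log\rho_n/\log k(t_n)$ and $\log\rho_n/\log k(t_n')$ are distinct, and for large $n$ they differ by less than $L^{-4}$. One of them then satisfies (c). Accordingly, take $H=RS^\infty RS^nR$ and $s_*=t_n$, or $H=RS^nRS^\infty R$ and $s_*=t_n'$. In either case $H_1>0$ and $H_2\to h\circ h\circ R_2$ in $C^1$, which gives (a). Part (b) holds with $c$ depending only on $h'(t)$ and $k(t)$.
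\end{proof}

Fix such an $H$, and put $\beta=H_1(\z_*)\,\partial_\zeta H_2(\z_*)/\rho$. Call a sequence $\n=(n_i)_{i\ge1}$ in $\N\cup\{\infty\}$ \emph{$K$-admissible} if only finitely many terms are finite, and each finite term satisfies $K\le i\le n_i\le i^2$. Since $S^\infty H(\z_*)=\z_*$, we may define
\[ \z_i=\z_*\ \mbox{ for large }i,\qquad \z_i=S^{n_i}H(\z_{i+1})\ \mbox{ for all }i\ge1,\qquad \phi(\n)=H_2(\z_1). \]
Then $(0,\phi(\n))=S^\infty H(\z_1)\in J$.

\begin{lemma}\label{lem:digit}
Suppose that $\n$ and $\n'$ are $K$-admissible and differ only in that $n_i=\infty$ and $n_i'=n$. Then, uniformly as $K\to\infty$,
\[ \phi(\n')-\phi(\n)=(1+o(1))\beta\rho^ik^n. \]
\end{lemma}

\begin{proof}
Let $\Phi=S^\infty H$ and $\psi=DH_2(\z_*)$. The derivative of $\Phi$ at $\z_*$ is $\vv\mapsto(0,\psi(\vv))$, with eigenvalues $0$ and $\rho$. In a suitable norm, $\Phi$ therefore contracts a small ball about $\z_*$ by a factor $\kappa<1$. The map $S^{n_l}H$ equals $\Phi$ for $l<K$, and is always within $O(\vartheta^l)$ of $\Phi$ in $C^1$, for some $\vartheta<1$. For large $K$, all the points $\z_l$ thus lie in the ball, and
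\[ \|\z_l-\z_*\|\le C\sum_{j\ge\max\{l,K\}}\kappa^{j-l}\vartheta^j. \]
In particular $\|\z_l-\z_*\|=O(\vartheta^l)$ and $\sum_l\|\z_l-\z_*\|=O(\vartheta^K)$. The same is true of the points $\z_l'$ belonging to $\n'$.

Put $\vv_l=\z_l'-\z_l$, and let $s_i$ be the second coordinate of $\z_i$. As $n|s_i-s_*|=O(i^2\vartheta^i)$,
\[ \vv_i=\big(k(s_i)^nH_1(\z_{i+1}),0\big)=\big((1+o(1))k^nH_1(\z_*),0\big). \]
For $l<i$ the mean value theorem gives $\vv_l=(0,\psi(\vv_{l+1}))+O(\eps_l\|\vv_{l+1}\|)$, where $\sum\eps_l=O(\vartheta^K)$. The functional $\psi$ is non-zero on both coordinate axes. Hence, for large $K$, downward induction shows that $\|\vv_l\|\le C'|\psi(\vv_l)|$ for a fixed $C'$, and that $\psi(\vv_l)=(1+O(\eps_l))\rho\psi(\vv_{l+1})$. It follows that
\[ \phi(\n')-\phi(\n)=(1+o(1))\psi(\vv_1)=(1+o(1))\rho^{i-1}\psi(\vv_i), \]
which is the required estimate.
\end{proof}

\subsection{Proof of Proposition \ref{prop:arc}}

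The constants $C_j$ below depend only on $c$. Take $L$ large in terms of $c$, and let $H$ be given by Lemma~\ref{lem:H}. Put $\eta=1/(3L)$ and $\omega=\log(1/k)$. Choose $K$ so that the $o(1)$ term in Lemma~\ref{lem:digit} has modulus at most $\eta/2$. Divide $[1/3,2/3]$ into consecutive intervals $I_1,\dots,I_L$ of length $\eta$, so that
\begin{equation}\label{pair}
I_l+I_{L-1-l}=[1-3\eta,1-\eta]\qquad(1\le l\le L-2).
\end{equation}

Fix a sufficiently small $t>0$. We construct $K$-admissible sequences whose errors $e=t-(\phi(\n)-s_*)/\beta$ are positive and tend to $0$. We begin with all $n_i=\infty$, when $e=t$. Each step makes two more terms finite and multiplies $e$ by a factor in $[\eta/2,4\eta]$.

Suppose that $\nu$ steps have been made, and put
\[ N=\left\lfloor\frac{\log(1/e)}{5\log(1/c)}\right\rfloor. \]
Since $e\le t$, we may assume that $N$ is as large as we need, and in particular that $N\ge K$. Since $e\le(4\eta)^\nu$, the number $2\nu$ of indices used so far is at most $C_1N/\log L$.

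Say that an index $i\in(N,2N]$ \emph{serves} $I_l$ if $\rho^ik^n/e\in I_l$ for some integer $n$. Any such $n$ satisfies $i\le n\le i^2$, because $\rho^ik^i\ge c^{4N}>e$ and $n\le\log(3/e)/\omega\le C_2N$. Each index serves at most $C_3$ intervals.

An index $i$ serves $I_l$ whenever $i\log\rho/\log k$ lies, modulo $1$, in a certain arc of length $3\eta/(2\omega)$. We use Lemma~\ref{lem:H}(c), with equidistribution in the irrational case and periodicity in the rational case. The proportion of indices in $(N,2N]$ that serve $I_l$ is then at least $3\eta/(2\omega)-L^{-2}-o(1)$ as $N\to\infty$, uniformly in the position of the arc. Thus each $I_l$ is served by at least $\eta N/\omega$ indices.

Call $I_l$ \emph{blocked} if it is served by at least $\eta N/(2\omega)$ used indices. The number of blocked intervals is at most
\[ C_3\cdot\frac{C_1N}{\log L}\cdot\frac{2\omega}{\eta N}\le\frac{C_4L}{\log L}<\frac{L-2}2. \]
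So, for some $l$, neither $I_l$ nor $I_{L-1-l}$ is blocked. Choose two distinct unused indices serving these intervals, and give them the corresponding values of $n$. By \eqref{pair} and Lemma~\ref{lem:digit}, the new error lies in $[\eta e/2,4\eta e]$. This completes the step.

Since $J$ is closed, it contains the fixed point $(\zeta,s)=(0,s_*+\beta t)$ for every small $t>0$. \qed

\section{Dynamics near the diagonal}\label{sect:diag}

Now let $\lambda>0$ be arbitrary, and put $\mu=\lambda/\sqrt2$ and
\[ V=\R^2\setminus(J\cup\overline{\A}). \]
This set is open and $\Gamma$-invariant, and $F(V)\subseteq V$ because $F$ is open. We shall eventually show that $V$ is empty. The main step is the following.

\begin{proposition}\label{prop:diag}
The set $V$ does not meet the line $y=x$.
\end{proposition}

When $\mu>\pi/4$, let $t_1\in(0,\pi/4)$ be the solution of $\mu\tan t_1=\pi/2-t_1$, and put $\w_*=(\pi/2-t_1,\pi/2-t_1)$. We first reduce the proposition to a statement about this one point. The argument follows the growth of an interval, as in Williams' work on Lorenz maps \cite{Wi}.

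\begin{lemma}\label{lem:reduce}
If $V$ meets the line $y=x$, then $\pi/4<\mu<\pi/2$ and $\w_*\in V$.
\end{lemma}

\begin{proof}
The open set $V'=\{t:(t,t)\in V\}$ misses $(\pi/2)\Z$, and is invariant under $t\mapsto-t$ and $t\mapsto\pi/2-t$. The map $g(t)=\mu\tan t$ sends $V'\cap(0,\pi/4]$ into $V'$. On this set $g(t)\ge t$ by Lemma~\ref{lem:petal}, and so $g'(t)\ge2t/\sin2t>1$. As $V'$ meets $(0,\pi/4)$, we also get $\mu>\pi/4$.

Take a component of $V'$ of greatest length, lying in $(0,\pi/2)$. It contains $\pi/4$, since otherwise $g$ would lengthen it or its reflection. By symmetry it is $(\pi/4-\ell,\pi/4+\ell)$ for some $\ell$. The interval $I=g((\pi/4-\ell,\pi/4])\subseteq V'$ has length at least $4\mu\ell/\pi$, by convexity, and contains its right endpoint. Hence $4\mu\ell/\pi<2\ell$, that is, $\mu<\pi/2$.

Suppose that $t_1\notin V'$. Then $t_1\le\pi/4-\ell$. On $[t_1,\pi/4]$ we have $g'=\mu+g^2/\mu\ge\mu+\pi^2/(16\mu)$. The reflected interval $\pi/2-I$ lies in $[\pi/2-\mu,t_1]$, where $g'\ge\mu/\sin^2\mu$. So $g(\pi/2-I)\subseteq V'$ has length at least $\ell(\mu^2+\pi^2/16)/\sin^2\mu$. But
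\[ 2\sin^2\mu\le2\int_0^\mu\min\{2t,1\}\,dt=2\mu-\tfrac12<\mu^2+\pi^2/16. \]
This length therefore exceeds $2\ell$, a contradiction.
\end{proof}

Assume for the rest of the section that $\pi/4<\mu<\pi/2$, and consider the map
\[ G=\sigma\circ S:\sigma\Delta\to\sigma\Delta. \]
It fixes $\w_*$ and maps the closed set $\sigma\Delta\setminus V$ into itself. The next two lemmas thus show that $\w_*\notin V$, and so prove Proposition~\ref{prop:diag}.

\begin{lemma}
If $\w\in\sigma\Delta$ and $\|\w\|,\|G(\w)\|\le\lambda$, then $G^n(\w)\to\w_*$.
\end{lemma}

\begin{proof}
Take a point of $\sigma\Delta$ with norm $r\le\lambda$ and slope $s$. Its image is $(\pi/2-xs,\pi/2-x)$, where $x=\arctan(r/\lambda)\le\pi/4$. The slope $s^+$ of the image satisfies
\begin{equation}\label{slope}
1-s^+=\frac{x(1-s)}{\pi/2-xs}\le\frac{1-s}{2-s}.
\end{equation}
The norm $\Psi(r,s)$ of the image is non-increasing in both variables. Since $r\ge\pi\sqrt2/4$, we also have $|\partial_r\Psi|\le\sqrt2\lambda/(\lambda^2+r^2)\le\sqrt2/(2r)\le2/\pi$.

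Let $r_n$ and $s_n$ be the norm and slope of $G^n(\w)$. If $r_n,r_{n+1}\le\lambda$, then $s_{n+1}\ge s_n$, and so
\[ r_{n+2}\le\Psi(r_{n+1},s_n)\le\Psi(r_n,s_n)+\max\{r_n-r_{n+1},0\}=\max\{r_n,r_{n+1}\}. \]
Hence $r_n\le\lambda$ for all $n$, and $s_n\to1$ by \eqref{slope}. As $\Psi$ is a uniform contraction in $r$, the norms $r_n$ tend to the fixed point $\|\w_*\|$ of $\Psi(\cdot,1)$.
\end{proof}

\begin{lemma}
There is $\w\in\sigma\Delta\setminus V$ with $\|\w\|,\|G(\w)\|\le\lambda$.
\end{lemma}

\begin{proof}
\emph{Coordinates.} Put
\[ \eps=\frac{4\mu}\pi-1\in(0,1),\qquad q=\frac2\pi,\qquad p=\frac{2q}{2+\eps}, \]
so that $q-p=p\eps/2$. To $(u,v)\in\sigma\Delta$ attach the non-negative numbers
\[ d=q(u-v),\qquad e=q(u+v)-1,\qquad \rho=\sqrt2qr-1,\qquad \eta=2q|x-\pi/4|, \]
with $x$ as in \eqref{S}. Then $r/\lambda=(1+\rho)/(1+\eps)$, so we seek two consecutive points of a $G$-orbit with $\rho\le\eps$. From $(1+\rho)^2=(1+e)^2+d^2$ and $\tan(x-\pi/4)=(r-\lambda)/(r+\lambda)$ we obtain
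\begin{equation}\label{basic}
e\le\rho\le e+\min\{d,d^2/2\},\qquad \eta\le\frac{2q|\rho-\eps|}{2+\rho+\eps}\le p|\rho-\eps|.
\end{equation}
Let $\delta=qm(1-s)=d(1-\eta)/(1+d+e)$. By \eqref{S}, the image under $G$ has coordinates
\begin{equation}\label{rec}
(d^+,e^+)=\begin{cases}(\delta,\delta+\eta)&\mbox{if }\rho\le\eps,\\(\delta+\eta,\delta)&\mbox{if }\rho\ge\eps.\end{cases}
\end{equation}
Since $\delta+\delta^2/2\le\delta/(1-\delta)\le d$, it follows that
\begin{equation}\label{inside}
\rho^+\le d+\eta\quad\mbox{if }\rho\le\eps.
\end{equation}

\emph{The starting point.} If $\mu<1$, let $t\in(0,\pi/4)$ solve $\mu\tan t=t$. If $\mu\ge1$, let $t=0$. Then $(t,t)\in\overline\A$ by Lemma~\ref{lem:petal}, so the points $\w_n=G^n(\sigma(t,t))$ all lie outside $V$. We give their coordinates the subscript $n$. Thus $d_0=0$ and $\rho_0=E:=1-4t/\pi\in(0,1]$. We claim that
\begin{equation}\label{start}
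0<\frac{E-\eps}{2+E+\eps}\le\frac{2E}9.
\end{equation}
If $\mu\ge1$, this holds because $E=1$ and $\eps\ge4/\pi-1>3/11$. If $\mu<1$, put $\tau=\tan(\pi E/4)<E$. Then $1+\eps=(1-E)(1+\tau)/(1-\tau)$, and the middle term of \eqref{start} equals $(E-\tau)/(1-E\tau)>0$. The upper bound is equivalent to $E\cot(\pi E/4)\le1+\frac27(1-E^2)$. The left side here is a concave function of $E^2$, since its non-constant Taylor coefficients are negative. At $E^2=1$ it has value $1$ and derivative $-(\pi-2)/4$. As $(\pi-2)/4<2/7$, the claim follows.

Rearranging \eqref{start} gives
\[ \eps\ge\frac{E(5-2E)}{9+2E}\ge\frac{3E}{11}. \]
By \eqref{basic}, \eqref{rec} and \eqref{start}, we have $e_1=0$ and $d_1=\eta_0\le8E/(9\pi)\le2E/7$. Hence $\rho_1\le2E^2/49\le\eps$. Put $a=d_1/(1+d_1)$, so that $a\le2E/(7+2E)\le2/9$. Then
\[ \frac a\eps\le\frac{18+4E}{(7+2E)(5-2E)}\le\frac59+\frac{3E}{11}. \]
For the last inequality, note that $(7+2E)(5-2E)(5/9+3E/11)$ is concave on $[0,1]$ and exceeds $18+4E$ at both ends. In particular $a\le\eps$ and $a\le\eps(\eps+5/9)$. We deduce that
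\begin{equation}\label{a}
a\le\eps\big(\eps+(1-q)(1+p)\big)=(1-p)(1+q+\eps)\eps.
\end{equation}
Indeed, if $\eps\le1/3$ then $(1-q)(1+p)>5/9$. Otherwise $(1-q)(1+p)>1/2$, and the middle term of \eqref{a} exceeds $5/18>a$.

\emph{Three more steps.} If $\rho_2\le\eps$, take $\w=\w_1$. Suppose that $\rho_2>\eps$. By \eqref{basic} and \eqref{rec},
\begin{gather*}
\eta_1\le p\eps,\qquad d_2=a(1-\eta_1),\qquad \rho_2\le d_2+\eta_1+d_2^2/2,\\
e_3\le\frac{d_2}{1+\eps},\qquad d_3=e_3+\eta_2,\qquad \eta_2\le\frac{q(\rho_2-\eps)}{1+\eps}.
\end{gather*}
Therefore
\[ (1+\eps)(d_3-pe_3)\le(1-p)d_2+q(d_2+\eta_1+d_2^2/2-\eps). \]
With $d_2=a(1-\eta_1)$, the right side has derivative at least $q-2a>0$ in $\eta_1$. So we may replace $\eta_1$ by $p\eps$ and $d_2$ by $b=a(1-p\eps)$. Here $qb\le q\eps(1-p\eps)\le p\eps$, because $q>1/2$. Using \eqref{a}, we find that
\begin{align*}
(1+\eps)(d_3-pe_3)&\le b(1+p\eps/2+qb/2)-q(1-p)\eps\\
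&\le a-q(1-p)\eps\le(1+\eps)(1-p)\eps.
\end{align*}
That is, $d_3+p(\eps-e_3)\le\eps$. Since $e_3\le\eps/(1+\eps)$, this gives $d_3\le\eps$ and
\[ \rho_3\le\frac\eps{1+\eps}+\frac{\eps^2}2\le\eps. \]
Finally, \eqref{inside} and \eqref{basic} yield $\rho_4\le d_3+p(\eps-e_3)\le\eps$. We may thus take $\w=\w_3$.
\end{proof}

\section{Proof of Theorem \ref{thm:plane}}\label{sect:area}

We first show that $V$ is empty for every $\lambda>0$. It misses the base of $\Delta$ by Theorem~A. It misses the other two sides by Proposition~\ref{prop:diag}, since $F$ maps their non-pole points into the line $y=x$. Every connected subset of $V$ therefore lies inside a single tile.

Suppose that $V$ has a component $U$, which we may take in $\Delta$. By the previous paragraph and induction, every iterate $f^n$ is injective on $U$. Writing $\operatorname{Jac}$ for the modulus of the Jacobian, we get
\begin{equation}\label{area}
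\int_U\operatorname{Jac}f^n=\operatorname{area}f^n(U)\le\operatorname{area}\Delta.
\end{equation}

Let $(x_n,y_n)$ be the $f$-orbit of a point of $U$, and put $(u_n,v_n)=F(x_n,y_n)$. If $u_n>\pi/4$, then \eqref{Jac} gives $\operatorname{Jac}f(x_n,y_n)>\pi/2$. If $u_n\le\pi/4$, then Lemma~\ref{lem:petal}(b) gives $x_n\le u_n=x_{n+1}\le\pi/4$, and \eqref{Jac} gives
\[ \operatorname{Jac}f(x_n,y_n)\ge\frac{2x_n}{\sin2x_n}>1. \]
Either the first case occurs infinitely often, or the positive sequence $x_n$ is eventually non-decreasing. So $\operatorname{Jac}f^n$ increases to infinity on $U$. By monotone convergence this contradicts \eqref{area}. We have shown that
\[ \R^2=J\cup\overline\A. \]

Let $\lambda\ge\sqrt2$. If $0<M(\w)\le\pi/4$, then $\|F(\w)\|=\lambda\tan M(\w)>\|\w\|$. Hence $\A$ is just the backward orbit of $\0$. Since $\0\in J$ by Theorem~A, we have $\A\subseteq J$, and so $J=\R^2$.

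Let $\lambda<\sqrt2$. The open set $Q=\{\w:M(\w)<\pi/4,\ \|F(\w)\|<\|\w\|\}$ lies in $\A$ by Lemma~\ref{lem:petal}, and contains $(t,t)$ for all small $t>0$. Put $Q^*=\bigcup_{n\ge0}F^{-n}(Q)$. An orbit that tends to $\0$ either enters $Q$ or lands on $\0\in\overline Q$, so $\A\subseteq\overline{Q^*}$. Any neighbourhood of a prepole is mapped by some iterate over a neighbourhood of $\infty$, and this contains translates of $Q$ by periods of $F$. So $J\subseteq\overline{Q^*}$ as well. Thus $Q^*$ is a dense open subset of $\R^2$ contained in $\A$. It contains no prepoles and is therefore disjoint from $J$. \qed

\section{A fixed point outside the Julia set}\label{sect:fail}

We finish by proving Theorem~\ref{thm:fail}. For $\lambda>1$ its last assertion follows from Theorem~B, so let $4/5\le\lambda\le1$. By \eqref{F}, the point
\[ {\bf c}=\left(\pi/4,\sqrt{\lambda^2-\pi^2/16}\right)\in\operatorname{int}\Delta \]
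is fixed, and hence is not in $\A$. We show that there are no prepoles near ${\bf c}$.

Let $F_+$ be the analytic map defined near ${\bf c}$ by \eqref{F} with $m=\pi/2-x$. Rewriting \eqref{DS} in the standard frame shows that $DF_+({\bf c})^{-1}$ has determinant $2/\pi$ and trace
\[ 1-\frac2\pi+\frac\pi{4\lambda^2}\in(0,1.591). \]
Since $1.591^2<8/\pi$, the eigenvalues are not real. Every non-zero vector thus has an iterate under $DF_+({\bf c})$ with negative first coordinate. By compactness of the unit circle, there is $N$ such that every $\w\ne{\bf c}$ close to ${\bf c}$ is carried into $\{x<\pi/4\}$ by some $F_+^j$ with $0\le j\le N$. These iterates all remain in $\Delta$.

Suppose that $\w=(x,y)$ is a prepole very close to ${\bf c}$, and note that $\w\notin\A$. If $x>\pi/4$, then by Lemma~\ref{lem:petal}(b) its $F$-orbit stays in $\{x>\pi/4\}$, where $F=F_+$, for as long as it stays in $\Delta$. This contradicts the previous paragraph.

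If $x\le\pi/4$, then $\w$ is not fixed, so by Lemma~\ref{lem:petal} it moves outwards along its ray by increasing factors. It therefore has a first iterate in $\{x>\pi/4\}$. This iterate is a prepole on the same ray, with norm between $\|\w\|$ and $\lambda=\|{\bf c}\|$. It is thus also close to ${\bf c}$, and the first case applies. Hence ${\bf c}\notin J$. \qed

\end{document}
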